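\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pl}{\partial}
\newcommand{\heat}{(\partial_t-\Delta_\eta)}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the Jacob--Yau theorem]{A short proof of the Jacob--Yau theorem on the line bundle mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with non-negative orthogonal bisectional curvature. Jacob and Yau solved the deformed Hermitian-Yang-Mills equation on high powers of an ample line bundle over $X$ by means of the line bundle mean curvature flow. We give a short proof of their theorem. The metric with harmonic curvature solves the equation on every line bundle over $X$, and the flow converges smoothly to a multiple of this metric from any initial metric of hypercritical phase. The estimates use one commutation formula and the theory of linear parabolic equations.
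\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the special Lagrangian submanifolds of a Calabi-Yau manifold have counterparts among the holomorphic bundles on its mirror. For sections of a semi-flat torus fibration, Leung-Yau-Zaslow \cite{LYZ} identified these counterparts as line bundles whose curvature satisfies the deformed Hermitian-Yang-Mills equation of \cite{MMMS}. The equation makes sense on any holomorphic line bundle $L$ over a compact connected K\"ahler manifold $(X,\omega)$ of dimension $n$. It asks for a metric $h$ on $L$ whose curvature $F$ satisfies
\begin{equation}\label{dhym}
{\rm Im}\big(e^{-i\hat\theta}(\omega-F)^n\big)=0,
\end{equation}
where $\hat\theta$ is an argument of the topological constant $Z_L=\int_X(\omega-F)^n/n!$.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $iF$ with respect to $\omega$. The \emph{phase} of $h$ is the function $\theta(h)=\sum_j\arctan\lambda_j$, and we call it \emph{hypercritical} if $\theta(h)>(n-1)\frac\pi2$ everywhere. Jacob and Yau \cite{JY} introduced the \emph{line bundle mean curvature flow}
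\begin{equation}\label{flow}
h_t=e^{-\phi(t)}h_0,\qquad \pl_t\phi=\theta(h_t)-\hat\theta,\qquad\phi(0)=0.
\end{equation}
Here the real value of $\hat\theta$ is the one that makes solutions of \eqref{dhym} stationary (see Section \ref{harmonic}). Their main theorem in arbitrary dimension, \cite[Theorem 1.3]{JY}, states that if $L$ is ample and $X$ has non-negative orthogonal bisectional curvature, then some power $L^{\otimes k}$ carries a solution of \eqref{dhym}, obtained as a smooth limit along the flow. Their argument applies to any initial metric of hypercritical phase, and gives convergence along a sequence of times. We prove the following form of this result.

\begin{thm}\label{main}
Let $X$ be a compact connected K\"ahler manifold with non-negative orthogonal bisectional curvature, and let $L$ be a holomorphic line bundle over $X$.
\begin{enumerate}
\item[(i)] Equation \eqref{dhym} has a solution $\hat h$ on $L$, unique up to a constant factor.
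\item[(ii)] If $h_0$ is a metric on $L$ of hypercritical phase, then the flow \eqref{flow} exists for all time, and $h_t$ converges in $C^\infty$ to a constant multiple of $\hat h$ as $t\to\infty$.
\end{enumerate}
In particular, if $L$ is ample and $h_0$ is any metric on $L$ of positive curvature, then for all large $k$ the flow on $L^{\otimes k}$ starting at $h_0^k$ exists for all time and converges smoothly to a solution of \eqref{dhym}.
\end{thm}

The proof in \cite{JY} has three stages. The curvature is bounded through the evolution of $\log\prod_j(1+\lambda_j^2)$. Higher regularity is deduced from the Krylov-Safonov estimate and the $C^{2,\alpha}$ theorem of Tosatti-Wang-Weinkove-Yang \cite{TWWY}, which rests on the Evans-Krylov theorem and Caffarelli's perturbation theory. A limit is then extracted using the first variation of a volume functional. Later existence theorems, such as those of Collins-Jacob-Yau \cite{CJY} and G.~Chen \cite{GC}, replace the curvature assumption by a subsolution or a stability condition, and require considerably harder estimates.

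Our proof starts by writing down the solution. A harmonic $(1,1)$ form on $X$ is parallel, so the metric $\hat h$ with harmonic curvature has constant phase. This proves existence without a flow, ampleness or tensor powers, and it shortens the study of the flow as well. The function $\log(\hat h/h_t)$ solves a linear parabolic equation, so the maximum principle takes the place of the volume functional. The curvature is bounded by its trace, whose evolution has a visible sign. Finally, the phase is a \emph{strictly} concave function of the curvature, and its distance below any tangent plane is, up to a bounded error, a subsolution. This reduces the H\"older estimate for $F$ to a pigeonhole argument. Apart from short time existence and the solvability of Poisson's equation, we quote only the maximum principle, the Schauder estimate and the weak Harnack inequality, all for linear equations.

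Several of these ideas have precedents. That harmonic $(1,1)$ forms are parallel is classical \cite{GK,HSW}, and this fact was applied to a degenerate Monge-Amp\`ere equation by Wu-Yau-Zheng \cite{WYZ} and Chau-Tam \cite{CT}. Closest to part (i) is the work of Han-Jin \cite{HJ}. Under the same curvature assumption, they show that a solution of \eqref{dhym} with $-C^{-1}\omega<iF<C\omega$ has parallel curvature, and they use the Bochner argument to compute $H^{1,1}(X,\mathbb R)$. Correa \cite{Co} solves \eqref{dhym} by invariant forms on rational homogeneous varieties. The preservation of the hypercritical phase, the resulting concavity, and the evolution equation of $F$ are due to Jacob-Yau, and we rederive them below. Our curvature bound is analogous to that of X.X.~Chen \cite{XC} for the $J$-flow. Our H\"older estimate is a variant of the argument of Evans and Krylov \cite{E,Kr}, and it borrows from Caffarelli-Cabr\'e \cite[Chapter 6]{CC} the device of covering the range of the Hessian by small balls. See also \cite{CS} and, for parabolic equations in complex variables, \cite{SW}. Strict concavity is what makes our version short.

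Section \ref{equation} contains the notation and the formulas we need. We prove part (i) of Theorem \ref{main} in Section \ref{harmonic}, and part (ii) in Section \ref{convergence}.

\section{The equation and its linearization}\label{equation}

In holomorphic coordinates we write
\[
\omega=\tfrac i2g_{j\bar\ell}\,dz^j\wedge d\bar z^\ell,\qquad F=\tfrac12F_{j\bar\ell}\,dz^j\wedge d\bar z^\ell,\qquad F_{j\bar\ell}=-\pl_j\pl_{\bar\ell}\log h.
\]
Covariant derivatives and norms are those of $g$. The curvature assumption means that $R_{j\bar jp\bar p}\geq0$ for $j\neq p$ in every unitary frame, with the sign convention for which projective space is positively curved.

Let $K$ be the Hermitian matrix of $F_{j\bar\ell}$ in a unitary frame. Its eigenvalues are the $\lambda_j$, and
\[
(\omega-F)^n=\det(I+iK)\,\omega^n=|\det(I+iK)|\,e^{i\theta}\omega^n.
\]
Thus $h$ solves \eqref{dhym} exactly when $\theta(h)$ takes values in $\hat\theta+\pi\mathbb Z$. In that case $\theta(h)$ is constant, by continuity.

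For a Hermitian matrix $A$ with eigenvalues $\lambda_j$, set $\Theta(A)=\sum_j\arctan\lambda_j$, so that $\theta=\Theta(K)$. The function $\Theta$ is a continuous branch of $\arg\det(I+iA)$. It is therefore smooth, with
\begin{equation}\label{first}
D\Theta(A)B={\rm Re}\tr\big((I+iA)^{-1}B\big)=\tr\big((I+A^2)^{-1}B\big)
\end{equation}
for Hermitian $B$. Put $a_p=(1+\lambda_p^2)^{-1}$. Differentiating again at a diagonal matrix $A$, we find
\begin{equation}\label{second}
D^2\Theta(A)(B,B')=-\sum_{p,q}(\lambda_p+\lambda_q)\,a_pa_q\,B_{pq}B'_{qp}.
\end{equation}
In particular $D^2\Theta$ is negative definite at every positive definite matrix.

Let $\eta_{p\bar q}$ be the Hermitian metric with matrix $I+K^2$, and let $\Delta_\eta=\eta^{p\bar q}\nabla_p\nabla_{\bar q}$. On functions this is $\eta^{p\bar q}\pl_p\pl_{\bar q}$, and by \eqref{first} it is the linearization of the phase. Integrating along the path $e^{-su}h$, with corresponding metrics $\eta_s$, gives
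\begin{equation}\label{difference}
\theta(e^{-u}h)-\theta(h)=b^{p\bar q}\pl_p\pl_{\bar q}u,\qquad b^{p\bar q}=\int_0^1\eta_s^{p\bar q}\,ds.
\end{equation}
The matrix $b^{p\bar q}$ is positive definite, and is a smooth function of the point and of the curvatures of $h$ and $e^{-u}h$.

All remaining pointwise computations are made in a unitary frame in which $K$ is diagonal. Since $F$ is closed, $\nabla_jF_{p\bar q}=\nabla_pF_{j\bar q}$ and $\nabla_{\bar\ell}F_{j\bar q}=\nabla_{\bar q}F_{j\bar\ell}$. The Ricci identity reads
\[
[\nabla_{\bar\ell},\nabla_p]F_{j\bar q}=\sum_m\big(R_{p\bar\ell j\bar m}F_{m\bar q}-R_{p\bar\ell m\bar q}F_{j\bar m}\big)=R_{p\bar qj\bar\ell}\,(\lambda_q-\lambda_j).
\]
Together these give, for each fixed $p,j,\ell$,
\begin{equation}\label{commute}
\nabla_{\bar\ell}\nabla_jF_{p\bar p}=\nabla_p\nabla_{\bar p}F_{j\bar\ell}+R_{p\bar pj\bar\ell}\,(\lambda_p-\lambda_j).
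\end{equation}
We write $|\nabla F|^2=\sum|\nabla_jF_{p\bar q}|^2$, which equals $\sum|\nabla_{\bar j}F_{p\bar q}|^2$ because $F_{p\bar q}$ is Hermitian.

\section{Harmonic curvature and uniqueness}\label{harmonic}

Replacing $h$ by $e^{-u}h$ adds $g^{j\bar\ell}\pl_j\pl_{\bar\ell}u$ to $\tr K$. By solving Poisson's equation we obtain a metric $\hat h$ on $L$ for which $\tr K$ is constant. This is the metric with harmonic curvature.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Apply \eqref{commute} to the curvature of $\hat h$, with $\ell=j$, and sum over $p$. The left side vanishes. Multiplying by $\lambda_j$ and summing over $j$, we get
\[
\big\langle g^{p\bar q}\nabla_p\nabla_{\bar q}F,F\big\rangle=\sum_{j,p}R_{p\bar pj\bar j}\,\lambda_j(\lambda_j-\lambda_p)=\sum_{j<p}R_{p\bar pj\bar j}\,(\lambda_j-\lambda_p)^2\geq0.
\]
The integral of the left side is $-\int_X|\nabla F|^2$, so $F$ is parallel and its eigenvalues are constant. Hence $Z_L=\det(I+iK)\,{\rm Vol}(X)$ is nonzero, the constant $\theta(\hat h)$ is an argument of $Z_L$, and $\hat h$ solves \eqref{dhym}.

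If $e^{-u}\hat h$ is another solution, then $b^{p\bar q}\pl_p\pl_{\bar q}u$ is constant by \eqref{difference}. Evaluating at a maximum and at a minimum of $u$ shows that this constant is zero. By the strong maximum principle, $u$ is constant.
\end{proof}

The value of $\hat\theta$ in \eqref{flow} is therefore $\hat\theta=\theta(\hat h)$. Any other choice would only add a linear function of $t$ to $\phi$. The uniqueness argument applies to any two solutions and makes no use of the curvature of $X$, so it also proves \cite[Theorem 1.1]{JY}.

\section{The flow and its convergence}\label{convergence}

Fix a metric $h_0$ of hypercritical phase. The linearization $\Delta_\eta$ is elliptic, so \eqref{flow} has a smooth solution on a maximal interval $[0,T)$, with $0<T\leq\infty$. All constants below are independent of $T$.

Write $h_t=e^{-u(t)}\hat h$. Then $\pl_tu=\theta(h_t)-\theta(\hat h)$. By \eqref{difference}, and by differentiating in time, we have
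\begin{equation}\label{linear}
\pl_tu=b^{p\bar q}\pl_p\pl_{\bar q}u,\qquad\heat\theta=0.
\end{equation}
By the maximum principle, $\max_Xu$ is non-increasing and $\min_Xu$ is non-decreasing. In particular $u$ is bounded.

Next, the chain rule with \eqref{first} and \eqref{second} gives
\[
\pl_tF_{j\bar\ell}=\nabla_{\bar\ell}\nabla_j\theta=\sum_pa_p\nabla_{\bar\ell}\nabla_jF_{p\bar p}-S_{j\bar\ell},
\]
where
\[
S_{j\bar\ell}=\sum_{p,q}(\lambda_p+\lambda_q)\,a_pa_q\,\nabla_jF_{p\bar q}\,\overline{\nabla_\ell F_{p\bar q}}.
\]
Substituting \eqref{commute}, we obtain
\begin{equation}\label{evolve}
\heat F_{j\bar\ell}=\sum_pa_pR_{p\bar pj\bar\ell}\,(\lambda_p-\lambda_j)-S_{j\bar\ell}.
\end{equation}

\begin{prop}\label{bounds}
There are constants $\epsilon,C_1>0$ such that $\epsilon I\leq K\leq C_1I$ on $X\times[0,T)$.
\end{prop}

\begin{proof}
Write $\min_X\theta(h_0)=(n-1)\frac\pi2+\epsilon$. By \eqref{linear}, this lower bound for $\theta$ persists along the flow. Each $\arctan\lambda_p$ is less than $\frac\pi2$, so $\lambda_j\geq\arctan\lambda_j\geq\epsilon$ for all $j$. In particular the Hermitian form $S$ is non-negative. The trace of \eqref{evolve} is
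\[
\heat\tr K=\sum_{j<p}R_{p\bar pj\bar j}\,(a_p-a_j)(\lambda_p-\lambda_j)-\tr S.
\]
Since $(1+\lambda^2)^{-1}$ is decreasing for $\lambda>0$, the right side is non-positive. Hence $\tr K$ never exceeds its initial maximum $C_1$.
\end{proof}

Both equations in \eqref{linear} are now uniformly parabolic, and we recall two linear estimates. For a point $(x_1,t_1)\in\mathbb R^{2n}\times\mathbb R$, set
\[
Q_r=B_r(x_1)\times(t_1-r^2,t_1],\qquad Q_r^-=B_r(x_1)\times(t_1-5r^2,t_1-4r^2).
\]
Let $\mathcal L=\pl_t-c^{\mu\nu}(x,t)\pl_\mu\pl_\nu$, where $\kappa I\leq(c^{\mu\nu})\leq\kappa^{-1}I$. The weak Harnack inequality of Krylov-Safonov \cite[Theorem 7.37]{L} provides $p_0,C_0>0$, depending only on $n$ and $\kappa$, such that every smooth $w\geq0$ with $\mathcal Lw\geq0$ on $Q_{4r}$ satisfies
\begin{equation}\label{harnack}
\Big(\frac1{|Q_r^-|}\int_{Q_r^-}w^{p_0}\Big)^{1/p_0}\leq C_0\inf_{Q_r}w.
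\end{equation}
The interior Schauder estimate \cite[Chapter IV]{L} states that, for smooth $w$ and $0<\alpha<1$,
\begin{equation}\label{schauder}
\|w\|_{C^{2+\alpha,1+\alpha/2}(Q_r)}\leq C\big(\|\mathcal Lw\|_{C^{\alpha,\alpha/2}(Q_{2r})}+\sup\nolimits_{Q_{2r}}|w|\big),
\end{equation}
where $C$ depends only on $n,\kappa,\alpha,r$ and the $C^{\alpha,\alpha/2}(Q_{2r})$ norms of the coefficients.

Cover $X$ by finitely many coordinate balls whose concentric halves still cover $X$. On each ball fix a unitary frame that is smooth up to the boundary. In such a frame $K$ is a function with values in the compact convex set of Hermitian matrices $\cK=\{A:\epsilon I\leq A\leq C_1I\}$. For a constant matrix $A\in\cK$, define
\[
E_A=\Theta(A)+D\Theta(A)(K-A)-\Theta(K).
\]

\begin{lem}\label{excess}
There is a constant $\Lambda\geq1$ such that, for all $A\in\cK$,
\[
\Lambda^{-1}|K-A|^2\leq E_A\leq\Lambda|K-A|^2\qquad\text{and}\qquad\heat E_A\leq\Lambda.
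\]
\end{lem}

\begin{proof}
The first two inequalities follow from Taylor's formula, since $-D^2\Theta$ is bounded and uniformly positive definite on $\cK$ by \eqref{second}.

Up to an additive constant, $E_A=P^{j\bar\ell}F_{j\bar\ell}-\theta$, where $P$ is the time-independent tensor represented by $(I+A^2)^{-1}$ in our frame. Uniformly in $A$, the tensor $P$ is positive definite and bounded in $C^2$. By Proposition \ref{bounds}, $S\geq0$ and $\tr S\geq c|\nabla F|^2$ for some $c>0$. Therefore \eqref{linear}, \eqref{evolve} and the product rule give
\[
\heat E_A\leq-P^{j\bar\ell}S_{j\bar\ell}+C|\nabla F|+C\leq-c'|\nabla F|^2+C|\nabla F|+C
\]
with $c'>0$. The right side is bounded above.
\end{proof}

\begin{prop}\label{holder}
There is $\alpha\in(0,1)$ such that $F$ is bounded in $C^{\alpha,\alpha/2}$ on $X\times[0,T)$.
\end{prop}

\begin{proof}
The solution is smooth near $t=0$. So it suffices to fix a small $r_0>0$, and to consider cylinders $Q_r$, $r\leq r_0$, based at a point $(x_1,t_1)$ with $x_1$ in one of the half balls and $r_0^2<t_1<T$. Put $\delta=1/(8\Lambda)$. We claim that there is a uniform $\tau\in(0,\frac14]$ such that
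\begin{equation}\label{claim}
\diam K(Q_r)\leq M\ \text{ and }\ r\leq\delta M\quad\Longrightarrow\quad\diam K(Q_{\tau r})\leq M/2.
\end{equation}

Cover $K(Q_r)$ by balls of radius $\delta M$ with centers $A_1,\dots,A_N\in K(Q_r)$. Allowing repetitions, we may take $N$ to depend only on $n$ and $\delta$. By Lemma \ref{excess}, the functions $w_\nu=E_{A_\nu}+\Lambda(t_1-t)$ satisfy $\heat w_\nu\leq0$ and
\begin{equation}\label{compare}
\Lambda^{-1}|K-A_\nu|^2\leq w_\nu\leq\Lambda\big(|K-A_\nu|^2+\delta^2M^2\big)\qquad\text{on }Q_r.
\end{equation}
For $s\leq r$ set $m_\nu(s)=\sup_{Q_s}w_\nu$. This is non-decreasing in $s$ and lies in $[0,2\Lambda M^2]$.

Suppose that $4s\leq r$ and $\diam K(Q_{4s})>M/2$. Then $K(Q_{4s})$ lies in no ball of radius $M/4$, so \eqref{compare} gives
\[
m_\nu(4s)\geq\frac{M^2}{16\Lambda}\qquad\text{for every }\nu.
\]
On the other hand, for at least one $\nu$ the set where $|K-A_\nu|\leq\delta M$ fills a fraction $1/N$ or more of $Q_s^-$. On this set \eqref{compare} gives
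\[
w_\nu\leq2\Lambda\delta^2M^2=\frac{M^2}{32\Lambda}.
\]
For this $\nu$, apply \eqref{harnack} to the non-negative supersolution $m_\nu(4s)-w_\nu$ on $Q_{4s}$. The result is
\[
m_\nu(4s)-m_\nu(s)\geq\sigma M^2,\qquad\sigma=\big(32\Lambda C_0N^{1/p_0}\big)^{-1}.
\]
Thus $\sum_\nu m_\nu$ drops by at least $\sigma M^2$ when the radius passes from $4s$ to $s$. This sum lies in $[0,2N\Lambda M^2]$, so along the radii $r,r/4,r/16,\dots$ it can drop in this way at most $2N\Lambda/\sigma$ times. Hence \eqref{claim} holds with $\tau=4^{-d}$, for any integer $d>2N\Lambda/\sigma$.

Now let $M_0=\max(\diam\cK,r_0/\delta)$. By induction on $j$, the hypotheses of \eqref{claim} hold for $r=\tau^jr_0$ and $M=2^{-j}M_0$. It follows that $\diam K(Q_r)\leq Cr^\alpha$ for all $r\leq r_0$, where $\alpha=\log2/\log(1/\tau)$. This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
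By Proposition \ref{holder}, the coefficients $b^{p\bar q}$ and $\eta^{p\bar q}$ are bounded in $C^{\alpha,\alpha/2}$. Since $u$ is bounded, \eqref{schauder} applied to the first equation in \eqref{linear} bounds $u$ in $C^{2+\alpha,1+\alpha/2}$. Let $D^m$ denote spatial coordinate derivatives of order $m$. Differentiating $\pl_tu=\theta-\hat\theta$ shows that, for $m\geq1$, the function $\heat D^mu$ is a smooth function of $x,F,\dots,D^{m-1}F$. By induction, \eqref{schauder} bounds every $D^mu$ in $C^{2+\alpha,1+\alpha/2}$. The equation then bounds all derivatives of $u$, in space and time, on $X\times[0,T)$. If $T$ were finite, $u$ would extend smoothly to time $T$ and the flow could be restarted there. Hence $T=\infty$.

Let $u_\infty\in\mathbb R$ be the limit of the bounded non-increasing function $\max_Xu(t)$. Choose $t_j\to\infty$ so that $u(\cdot,t_j+\cdot)$ converges smoothly on $X\times[0,1]$, to a function $v$. Then $v$ solves a linear parabolic equation of the form \eqref{linear}, and $\max_Xv(t)=u_\infty$ for every $t\in[0,1]$. By the strong maximum principle, $v\equiv u_\infty$. So $\min_Xu(t_j)\to u_\infty$, and by monotonicity $\min_Xu(t)\to u_\infty$ as $t\to\infty$. Thus $u(t)\to u_\infty$ uniformly, and the bounds on the derivatives make the convergence smooth. In other words, $h_t\to e^{-u_\infty}\hat h$ in $C^\infty$.

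It remains to verify the last assertion of the theorem. An ample line bundle carries metrics of positive curvature. If $h_0$ is such a metric, with eigenvalues $\lambda_j>0$, then $\theta(h_0^k)=\sum_j\arctan(k\lambda_j)$ tends uniformly to $n\frac\pi2$ as $k\to\infty$. So $h_0^k$ has hypercritical phase for all large $k$, and (ii) applies to $L^{\otimes k}$.
\end{proof}

\end{document}
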